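\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}
\setlist[enumerate,1]{(a)}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ch}{\mathcal{C}\mathnormal{h}}
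\newcommand{\cHom}{\mathcal{H}\mathnormal{om}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cft}{{c\mathrm{ft}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vecl}[1]{\overleftarrow{#1}}
\newcommand{\vecr}[1]{\overrightarrow{#1}}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}
\title{The relative Lefschetz-Verdier formula\\ beyond local acyclicity}
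\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the relative Lefschetz-Verdier theorem of Lu and Zheng to complexes
that are not locally acyclic. Over a regular base, local acyclicity is needed
only over neighborhoods of the excess loci of the correspondences, and thus
not at all for correspondences with quasi-finite right legs. Over an
arbitrary base, it can be weakened away from these loci to a numerical
condition that is inherited by pushforwards. The proof shows that the
presentations of a trace form a discrete space, so that traces can be glued
in the $h$-topology. Counterexamples show that neither the remaining
acyclicity hypotheses nor the hypothesis on the base can be omitted.
\end{abstract}

\section*{Introduction}
The Lefschetz-Verdier formula \cite[III]{SGA5} says that the pairing of two
cohomological correspondences over a field commutes with proper pushforward.
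Lu and Zheng \cite[Theorem 0.1]{LZ} proved it over a Noetherian base, for a
complex $L$ such that both $L$ and its pushforward $f_!L$ are locally
acyclic. Their pairing is a categorical trace, and they showed that local
acyclicity is exactly the dualizability required to form it. Hansen and
Scholze \cite{HS} extended this equivalence, and thereby the formula, to
non-Noetherian bases. The method has also been carried over to dualizable
objects on v-stacks \cite{HKW} and to motives \cite{FK}.

In this paper we show that the pairing and the formula survive the failure of
dualizability. The extent to which they do is governed by a dimension
condition on the correspondences.

Throughout, $S$ is a coherent (that is, quasi-compact and quasi-separated)
scheme and $\Lambda$ is a Noetherian commutative ring killed by an integer
invertible on~$S$. We write $\Sch_S$ for the category of separated
$S$-schemes of finite presentation, and $D_\cft$ for constructible complexes
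of finite tor-dimension. ``Locally acyclic'' means universally locally
acyclic over the base. For $S$ Noetherian, universality is automatic by a
theorem of Gabber \cite[Corollary 6.6]{LZdual}.

Let $e=(\vecl{e},\vecr{e})\colon E\to X\times_S X$ be a correspondence in
$\Sch_S$, and let $k$ be an algebraically closed field over $S$. We call an
irreducible closed subset $W\subseteq X_k$ \emph{excessive} if there is an
irreducible closed subset $\Gamma\subseteq E_k$ with $\dim\Gamma>\dim W$ that
both $\vecl{e}$ and $\vecr{e}$ map dominantly to $W$. The \emph{excess locus}
$\Exc(e)\subseteq X$ is the set of images of the generic points of the
excessive subsets, for all $k$. It is empty if one of the two legs of $e$ is
quasi-finite. Our main result is the following.

\begin{theorem}\label{t.main}
Consider a commutative diagram in $\Sch_S$
\[\xymatrix{X\ar[d]_{f} & C\ar[l]_{\vecl{c}}\ar[d]^{p}\ar[r]^{\vecr{c}} & Y\ar[d]^{g} & D\ar[l]_{\vecl{d}}\ar[r]^{\vecr{d}}\ar[d]^{q} & X\ar[d]^{f}\\
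X' & C'\ar[l]_{\vecl{c'}}\ar[r]^{\vecr{c'}} & Y' & D'\ar[l]_{\vecl{d'}}\ar[r]^{\vecr{d'}} & X'}
\]
in which $p$ and $D\to D'\times_{Y'}Y$ are proper, and let $e$ and $e'$ be
the composite correspondences of the two rows. Take $L\in D_\cft(X,\Lambda)$,
$M\in D(Y,\Lambda)$, and morphisms $u\colon\vecl{c}^*L\to\vecr{c}^!M$ and
$v\colon\vecl{d}^*M\to\vecr{d}^!L$. Let $U\supseteq\Exc(e)$ and
$U'\supseteq\Exc(e')$ be quasi-compact open subsets of $X$ and $X'$, possibly
empty, such that $f^{-1}(U')\subseteq U$ and such that $L|_U$ and
$(f_!L)|_{U'}$ are locally acyclic. Assume one of the following:
\begin{enumerate}
\item $S$ is Noetherian and regular;
\item $L$ is locally acyclic or, more generally, $v\circ u$ is numerically
    locally acyclic relative to $U$ (Definition \ref{d.num}).
\end{enumerate}
Then both pairings below are defined, and
\[s_*\langle u,v\rangle=\langle (f,p,g)_!u,(g,q,f)_!v\rangle
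\quad\text{in } H^0(F',K_{F'/S}),\]
where $s$ is the proper morphism from $F=C\times_{X\times_SY}D$ to
$F'=C'\times_{X'\times_SY'}D'$.
\end{theorem}

The construction of $\langle u,v\rangle\in H^0(F,K_{F/S})$ is part of the
result. This class depends only on the upper row and on $(L,M,u,v)$. It
restricts to the class of Lu and Zheng over $U$, and in case (a) over every
open subset on which $L$ is locally acyclic. In case (b) it commutes with
arbitrary base change, so that its fibers are the classical pairings.

The case $U=X$, $U'=X'$ is the theorem of Lu and Zheng, in the generality
provided by \cite{HS}. The cases $U=U'=\emptyset$ and $U=X$, $U'=\emptyset$
give the following.

\begin{cor}
In the diagram above, assume that $\vecr{c'}$ and $\vecr{d'}$ are
quasi-finite.
\begin{enumerate}
\item If $S$ is Noetherian and regular and $\vecr{c}$, $\vecr{d}$ are
    quasi-finite, then the formula holds for every $L\in D_\cft(X,\Lambda)$.
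\item For any $S$, the formula holds for every locally acyclic
    $L\in D_\cft(X,\Lambda)$, with no hypothesis on $f_!L$.
\end{enumerate}
\end{cor}

\begin{remark}
One would like simply to delete both acyclicity hypotheses from
\cite[Theorem 0.1]{LZ}. We show that this is impossible, even over a smooth
variety. If $f_!L$ is not locally acyclic near $\Exc(e')$, then no definition
of the right-hand side makes the formula true in general (Example
\ref{x.target}). If $L$ is not locally acyclic near $\Exc(e)$, then the class
of Lu and Zheng need not extend to $F$ (Example \ref{x.source}). The
inclusion $f^{-1}(U')\subseteq U$ is also needed (Example \ref{x.incl}), and
we characterize the integral Noetherian bases over which the generic classes
always extend (Proposition \ref{p.base}). We do not claim that the hypotheses
are necessary for each individual diagram.
\end{remark}

For the identity correspondence over a regular base, we obtain a relative
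characteristic class on the whole Grothendieck group of $D_\cft(X,\Lambda)$,
compatible with proper pushforward (Corollary \ref{c.cc}). We also obtain a
fixed point transfer for degenerating families (Corollary \ref{c.transfer}).

The earlier results without local acyclicity that we know of concern the
identity correspondence. Yang and Zhao \cite{YZ} define the relative
characteristic class when the non-acyclicity locus $Z$ is small, in the sense
that $H^0(Z,K_{Z/S})=H^1(Z,K_{Z/S})=0$. For morphisms of smooth varieties in
positive characteristic, Bao, Xiong, and Yang \cite{BXY} extend its
cycle-theoretic counterpart across the non-transversality locus. Closest to
this paper is the work of Abe \cite{Abe}. Over a field of positive
characteristic, he attaches classes in relative motivic homology to families
of virtual sheaves compatible with nearby cycles, and proves a pushforward
formula for them. His target is finer than ours, and we do not compare the
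two constructions. The idea of gluing fiberwise data over modifications of
the base by homotopical descent appears there. Our numerical condition is an
analogue of his, and of the local Euler condition of bivariant theory
\cite{FM,Bra}.

Abe's construction rests on deformations by Artin-Schreier sheaves. We use a
different mechanism, which applies to correspondences and in all
characteristics. A trace is computed by factoring through a kernel built from
exterior products. Such \emph{presentations} form a space, in the spirit of
the thickened morphisms of Stolz and Teichner \cite{ST}. Over a field this
space plays the role of the trace of the category of sheaves studied by
Gaitsgory and Varshavsky \cite{GV}. The key result is that it is discrete
when the excess locus is empty (Theorem \ref{t.disc}). The same then holds
over valuation rings with algebraically closed fraction field, by a theorem
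of Hansen and Scholze. Cohomology classes cannot be glued, but presentations
give a sheaf of \emph{sets} for the $h$-topology. Its sections can be
constructed and compared one geometric point at a time.

Section \ref{s.1} introduces presentations and proves their discreteness.
Section \ref{s.2} contains the facts on $h$-sheaves that we need. In Section
\ref{s.3} we construct the pairing, prove Theorem \ref{t.main}, and give the
applications and counterexamples.

\section{Presentations of traces}\label{s.1}
We fix notation and quote the results we use in Subsection \ref{s.11}. Spaces
of presentations and their pushforward are defined in Subsection \ref{s.12},
and the discreteness theorem is proved in Subsection \ref{s.13}.

All functors are derived, and $D(X)=D(X,\Lambda)$ is regarded as a stable
$\infty$-category. Limits, colimits, and fibers of spaces are taken in the
homotopical sense. The letter $T$ denotes a coherent $S$-scheme and $k$ an
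algebraically closed field over~$S$. A \emph{test ring} is a valuation ring
$V$ over $S$ with algebraically closed fraction field. We always write $K$
for its fraction field and $\kappa$ for its residue field, which is also
algebraically closed. Subscripts denote base change.

\subsection{Kernels}\label{s.11}
For $X\in\Sch_S$, the assignment $T\mapsto D(X_T)$ is a presheaf of
$\infty$-categories. The operations $\otimes$, $g^*$, $g_!$, together with
the base change and projection isomorphisms, are natural in~$T$ \cite{LiuZ}.
The subpresheaves $D^b_c$ and $D_\cft$ are \emph{finitary}: they carry
cofiltered limits with affine transition maps to filtered colimits
(\cite[IX 2.7]{SGA4}, \cite[Theorem 2.2]{HS}).

\begin{notation}
For $a\colon X\to S$ in $\Sch_S$, put $K_{X/S}=a^!\Lambda$ and
$D_{X/S}=\cHom(-,K_{X/S})$. Write $X^2=X\times_SX$, with projections
$p_1,p_2$ and diagonal $\Delta$, and write $g^2=g\times g$ for a
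morphism~$g$. A \emph{kernel} is an object $P$ of $D^b_c(X^2)$. For
$L\in D_\cft(X)$, put
\[\tau P=a_!\Delta^*P,\qquad P*L=p_{2!}(P\otimes p_1^*L).\]
Morphisms $\tau P\to\Lambda$ correspond to morphisms $P\to\Delta_*K_{X/S}$,
and morphisms $P*L\to L$ to morphisms $P\to\cHom(p_1^*L,p_2^!L)$. For
$A,B\in D_\cft(X)$ we have
\begin{equation}\label{e.act}
(A\boxtimes B)*L\simeq a^*\tau(A\boxtimes L)\otimes B.
\end{equation}
If $P=e_!\Lambda$ for a correspondence $e\colon E\to X^2$ with fixed locus
$F=E\times_{X^2}X$, then
\[\Hom(P*L,L)=\Hom(\vecl{e}^*L,\vecr{e}^!L),\qquad
\Hom(\tau P,\Lambda)=H^0(F,K_{F/S}).\]
We use the same notation over any $T$.
\end{notation}

\begin{theorem}[Deligne, Lu-Zheng, Hansen-Scholze]\label{t.known}
Let $X\in\Sch_S$.
\begin{enumerate}
\item If $L\in D_\cft(X)$ is locally acyclic, then $D_{X/S}L\in D_\cft(X)$
    and the map $D_{X/S}L\boxtimes L\to\cHom(p_1^*L,p_2^!L)$ is an
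    isomorphism.
\item Every object of $D_\cft(X_k)$ is locally acyclic over $k$. For an open
    immersion $j\colon W\to X_k$, the functor $j_*$ preserves $D_\cft$, and
    $j_*A\boxtimes j_*B\simeq j^2_*(A\boxtimes B)$ for $A,B\in D_\cft(W)$.
\item Let $V$ be a test ring and let $j\colon X_K\to X_V$. For
    $A,B\in D_\cft(X_K)$, the complex $j_*A$ belongs to $D_\cft(X_V)$ and is
    locally acyclic over $V$, and $j_*A\boxtimes j_*B\simeq
    j^2_*(A\boxtimes B)$.
\end{enumerate}
\end{theorem}

For (a), see \cite[Proposition 2.11]{LZ} and \cite[Theorem 1.6, Section
3]{HS}. For (b), see \cite[Th.\ finitude]{SGA4d} and \cite[Proposition
2.2]{LZ}. Part (c) is \cite[Theorem 1.7]{HS}.

\begin{definition}
A kernel on $X_T^2$ is \emph{split} if it lies in the thick subcategory
generated by the objects $(A\boxtimes B)\otimes_\Lambda N$, where
$A,B\in D_\cft(X_T)$ and $N$ is a finitely generated $\Lambda$-module.
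\end{definition}

Split kernels form a finitary subpresheaf of $T\mapsto D^b_c(X_T^2)$. They
are preserved by $g^{2*}$ and, by the K\"unneth formula, by $g^2_!$. They are
also preserved by $j^2_*$, for $j$ as in (b) or~(c). Indeed, $j^2_*$ has
finite cohomological dimension, so a resolution of $N$ by finite free modules
shows that it commutes with $-\otimes_\Lambda N$.

\subsection{Spaces of presentations}\label{s.12}
Fix $X\in\Sch_S$ and $L\in D_\cft(X)$.

\begin{construction}\label{c.pres}
For a kernel $P$ on $X^2$, we define four presheaves of spaces. Put
\[\Cor_P(T)=\Map(P_T*L_T,L_T),\qquad \BM_P(T)=\Map(\tau P_T,\Lambda_T).\]
A \emph{presentation} over $T$ is a triple $(Q,\alpha,\epsilon)$ consisting
of a split kernel $Q$ on $X_T^2$ and morphisms $\alpha\colon P_T\to Q$ and
$\epsilon\colon\tau Q\to\Lambda_T$. Presentations form an $\infty$-category,
whose morphisms are the morphisms $Q\to Q'$ compatible with $\alpha$ and
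$\epsilon$. Let $\Pres_P(T)$ be its classifying space. Similarly, let
$\Nuc_P(T)$ be the classifying space of the $\infty$-category of triples
$(A,\alpha,\epsilon)$ with $A\in D_\cft(X_T)$,
$\alpha\colon P_T\to A\boxtimes L_T$, and
$\epsilon\colon\tau(A\boxtimes L_T)\to\Lambda_T$. Since forgetting $\alpha$
is a left fibration,
\[\Pres_P(T)\simeq\colim_{(Q,\epsilon)}\Map(P_T,Q),\qquad
\Nuc_P(T)\simeq\colim_{(A,\epsilon)}\Map(P_T,A\boxtimes L_T).\]
Both index categories admit finite colimits, hence are filtered. We have
morphisms
\begin{equation}\label{e.row}
\Cor_P\longleftarrow\Nuc_P\longrightarrow\Pres_P\longrightarrow\BM_P.
\end{equation}
The first sends $(A,\alpha,\epsilon)$ to
$(a^*\epsilon\otimes\id_L)\circ(\alpha*\id_L)$, using \eqref{e.act}. The
second sends it to $(A\boxtimes L_T,\alpha,\epsilon)$. The third sends
$(Q,\alpha,\epsilon)$ to $\epsilon\circ\tau\alpha$.

All four presheaves are finitary. The diagram \eqref{e.row} is contravariant
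in $P$, and each term carries finite colimits in $P$ to limits. In particular
\eqref{e.row} is a diagram of presheaves of infinite loop spaces. Note that
$\Pres_P$ and $\BM_P$ do not depend on~$L$.
\end{construction}

\begin{lemma}\label{l.nuc}
Let $U\subseteq X$ be a quasi-compact open subset such that $P$ vanishes
outside $U^2$ and $L_T|_{U_T}$ is locally acyclic over $T$. Then
$\Nuc_P(T)\to\Cor_P(T)$ is an equivalence. If $P=e_!\Lambda$ for a
correspondence $e\colon E\to U^2$, the resulting map
$\pi_0\Cor_P(T)\to\pi_0\BM_P(T)$ is the trace of \cite[Notation 2.20]{LZ}.
\end{lemma}

\begin{proof}
We may assume $T=S$. Let $j\colon U\to X$ be the inclusion. The pairs
$(A,\epsilon)$ form the $\infty$-category $D_\cft(X)_{/D_{X/S}L}$.
Restriction to $D_\cft(U)_{/D_{U/S}j^*L}$ admits the left adjoint $j_!$,
hence is cofinal. As $P$ vanishes outside $U^2$, the spaces
$\Map(P,A\boxtimes L)$, $\Cor_P(S)$, and $\BM_P(S)$ are unchanged by
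restriction to $U$. Thus we may assume $U=X$. By Theorem \ref{t.known} (a),
the index category then has the final object $(D_{X/S}L,\ev)$, and the map in
question is the equivalence
\[\Map(P,D_{X/S}L\boxtimes L)\to\Map(P,\cHom(p_1^*L,p_2^!L)).\]
If $\alpha$ corresponds to $w$ under this map, then $\alpha$ is the
cohomological correspondence $(\id\otimes w)\circ\mathrm{coev}$, and the
trace of $w$ is its composite $\ev\circ\tau\alpha$ with the evaluation
\cite[Lemma 2.8, Remark 2.15]{LZ}.
\end{proof}

\begin{construction}[pushforward]\label{c.push}
Let $f\colon X\to X'$ be a morphism in $\Sch_S$, let $P'$ be a kernel on
$X'^2$, and let $\theta\colon P'\to f^2_!P$ be a morphism. The closed
immersion $X\to X\times_{X'}X$ gives a morphism
$\rho\colon\Lambda_{X\times_{X'}X}\to\Lambda_{\Delta(X)}$ of sheaves
on~$X^2$. Number the factors of $X^3$ by $0,1,2$. For a kernel $Q$, apply to
$\rho$ the functors
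\[a^2_!(Q\otimes-)\quad\text{and}\quad
(fp_2)_!(p_0^*L\otimes p_{12}^*Q\otimes p_{01}^*(-)).\]
By base change and the projection formula, the results are morphisms
\[\rho_Q\colon\tau(f^2_!Q)\to\tau Q,\qquad
\rho'_Q\colon (f^2_!Q)*f_!L\to f_!(Q*L).\]
The same definition applies over any $T$, naturally in $T$ and $Q$. For
$Q=A\boxtimes B$, the last factor of $X^3$ splits off by the K\"unneth
formula. Hence \eqref{e.act} identifies $\rho'_{A\boxtimes B}$ with the
tensor product of $\rho_{A\boxtimes L}$ and $\id_{f_!B}$, naturally in $T$,
$A$, and $B$. We obtain a commutative diagram, functorial in $\theta$,
\begin{equation}\label{e.push}
\xymatrix{\Cor_P\ar[d] & \Nuc_P\ar[l]\ar[r]\ar[d] & \Pres_P\ar[r]\ar[d] & \BM_P\ar[d]\\
\Cor_{P'} & \Nuc_{P'}\ar[l]\ar[r] & \Pres_{P'}\ar[r] & \BM_{P'},}
\end{equation}
whose lower row is formed with $f_!L$. From left to right, the vertical
arrows are
\begin{gather*}
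w\mapsto f_!w\circ\rho'_P\circ(\theta*\id),\qquad
(A,\alpha,\epsilon)\mapsto(f_!A,\,f^2_!\alpha\circ\theta,\,\epsilon\circ\rho_{A\boxtimes L}),\\
(Q,\alpha,\epsilon)\mapsto(f^2_!Q,\,f^2_!\alpha\circ\theta,\,\epsilon\circ\rho_Q),\qquad
\beta\mapsto\beta\circ\rho_P\circ\tau\theta.
\end{gather*}
The middle square commutes by the K\"unneth formula, and the right square by
the naturality of $\rho_Q$. The left square commutes by the naturality of
$\rho'_Q$ and the identification above.
\end{construction}

\begin{remark}\label{r.push}
Let $e\colon E\to X^2$ and $e'\colon E'\to X'^2$ be correspondences, and let
$r\colon E\to E'$ be a proper morphism with $e'r=f^2e$. Take $P=e_!\Lambda$,
$P'=e'_!\Lambda$, and let $\theta$ be induced by $\Lambda\to r_*\Lambda$. The
morphism $s$ between the fixed loci factors as
\[F\to E\times_{X'^2}X'\to F',\]
a base change of $X\to X\times_{X'}X$ followed by a base change of $r$. Thus
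$s$ is proper. The maps $\rho_P$ and $\tau\theta$ are the pullbacks along
these two morphisms, so the last vertical arrow of \eqref{e.push} induces
$s_*$. Likewise $\rho'_P$ and $\theta*\id$ are the pullbacks along the two
proper morphisms $E\to X\times_{X'}E\to X\times_{X'}E'$. Hence the first
vertical arrow induces the pushforward $(f,r,f)_!$ of \cite[Construction
2.10]{LZ}.
\end{remark}

\subsection{Discreteness}\label{s.13}
For a kernel $P$ on $X_T^2$ and $H\in D(X_T^2)$, define a spectrum
\[h(P,H)=\colim_{Q\to H}\map(P,Q),\]
where $Q$ runs through the split kernels over $H$ and $\map$ is the mapping
spectrum. The space $\Pres_P(T)$ is $\Omega^\infty h(P_T,\Delta_*K_{X_T/T})$.
The functor $h(P,-)$ is exact. Indeed, it is the composite of the exact
functor $H\mapsto\Map(-,H)$, with values in ind-objects of split kernels, and
the ind-extension of $\map(P,-)$.

\begin{lemma}\label{l.adj}
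Let $g$ be a closed immersion into $X_k$, or a morphism $j$ as in Theorem
\ref{t.known} (b) or (c). Then $g^{2*}$ induces an equivalence
$h(P,g^2_*H)\simeq h(g^{2*}P,H)$.
\end{lemma}

\begin{proof}
Both $g^{2*}$ and $g^2_*$ preserve split kernels, so they induce an
adjunction between the two index categories. The right adjoint $g^2_*$ is
cofinal, and $\map(P,g^2_*Q)\simeq\map(g^{2*}P,Q)$. Thus $g^2_*$ induces an
equivalence from right to left. The counit shows that $g^{2*}$ induces its
inverse.
\end{proof}

\begin{prop}\label{p.val}
For every test ring $V$, the map $\Pres_P(V)\to\Pres_P(K)$ is an equivalence.
\end{prop}

\begin{proof}
The local rings of $\Spec(V)$ are strictly Henselian with fraction field $K$,
so the direct image of $\Lambda_K$ on $\Spec(V)$ is $\Lambda_V$. As $\tau$
commutes with base change, passing to right adjoints gives
$\Delta_*K_{X_V/V}\simeq j^2_*\Delta_*K_{X_K/K}$. Now apply Lemma
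\ref{l.adj}.
\end{proof}

\begin{theorem}\label{t.disc}
Let $e\colon E\to X^2$ be a correspondence over $k$ such that $X$ has no
excessive subset. Then $\Pres_{e_!\Lambda}(k)$ is discrete.
\end{theorem}

The proof uses two lemmas, in which $W$ is a smooth connected separated
$k$-scheme of dimension $d$.

\begin{lemma}\label{l.Sylow}
Let $\tilde W\to W$ be a connected finite \'etale Galois cover with
group~$G$. Every constructible sheaf $\cG$ on $W^2$ that becomes constant on
$\tilde W^2$ is split.
\end{lemma}

\begin{proof}
We may assume that $\cG$ is killed by a prime power $\ell^n$. Let $G_\ell$ be
a Sylow $\ell$-subgroup of $G$ and let $\nu\colon\tilde W/G_\ell\to W$. The
degree of $\nu^2$ is prime to $\ell$, so $\cG$ is a direct summand of
$\nu^2_*\nu^{2*}\cG$. The augmentation ideal of
$(\mathbb{Z}/\ell^n)[G_\ell\times G_\ell]$ is nilpotent, so $\nu^{2*}\cG$ is
a successive extension of constant sheaves with finitely generated values
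$N$. Finally $\nu^2_*N\simeq(\nu_*\Lambda\boxtimes\nu_*\Lambda)\otimes N$.
\end{proof}

\begin{lemma}\label{l.generic}
Let $Q$ be a split kernel on $W^2$ and let
$\epsilon\colon Q\to\Delta_*K_{W/k}$. After replacing $W$ by a nonempty open
subset, $\epsilon$ factors through a split kernel $\cG(d)[2d]$, where $\cG$
is a locally free sheaf of finite rank on $W^2$.
\end{lemma}

\begin{proof}
We view $\epsilon$ as a morphism $\Delta^*Q\to\Lambda(d)[2d]$. For $\tilde W$
as in Lemma \ref{l.Sylow}, let $Y=\tilde W^2/G$ be the quotient by the
diagonal action. The projection $q\colon Y\to W^2$ is finite \'etale, and the
diagonal of $\tilde W$ induces $\sigma\colon W\to Y$ with $q\sigma=\Delta$.
It suffices to find, after shrinking $W$, a cover $\tilde W$ and a morphism
$\tilde\epsilon\colon q^*Q\to\Lambda_Y(d)[2d]$ with
$\sigma^*\tilde\epsilon=\epsilon$. Indeed, $\epsilon$ then factors through
$q_*\Lambda(d)[2d]$, which is split by Lemma \ref{l.Sylow}.

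Since $Q\in D^b_c$, we may pass to the limit over all affine open subsets and
all covers. Let $\eta$ be the generic point of $W$ and $\bar\eta$ a separable
closure. In the limit, the first projection $\varpi\colon Y_\infty\to\eta$
has the section $\sigma$, and its fiber over $\bar\eta$ is
$\bar\eta\times_k\bar\eta$. \'Etale cohomology is invariant under extensions
of separably closed fields, so $R\Gamma(\bar\eta\times_k\bar\eta,N)=N$ for
every $\Lambda$-module $N$. The generators $(A\boxtimes B)\otimes N$ pull
back to constant complexes on $\bar\eta\times_k\bar\eta$. Hence the counit
$\varpi^*\varpi_*(Q|_{Y_\infty})\to Q|_{Y_\infty}$ is an isomorphism for the
generators, and therefore for every split $Q$. Applying $\sigma^*$ identifies
$\varpi_*(Q|_{Y_\infty})$ with $(\Delta^*Q)|_\eta$, and we take
$\tilde\epsilon=\varpi^*\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.disc}]
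Put $P=e_!\Lambda$ and let $n>0$. We prove
$\pi_nh(P,\Delta_*K_{X/k})=0$ by Noetherian induction on $X$, which we may
assume reduced and nonempty. Let $\xi$ be a class, represented by
\[P[n]\xrightarrow{\alpha}Q\xrightarrow{\epsilon}\Delta_*K_{X/k}\]
with $Q$ split. Let $j\colon W\to X$ be a nonempty open subset, with
complement $i\colon Z\to X$. The triangle
$i^2_*\Delta_*K_{Z/k}\to\Delta_*K_{X/k}\to j^2_*\Delta_*K_{W/k}$ and Lemma
\ref{l.adj} give an exact sequence
\[\pi_nh(P|_{Z^2},\Delta_*K_{Z/k})\to\pi_nh(P,\Delta_*K_{X/k})\to
\pi_nh(P|_{W^2},\Delta_*K_{W/k}).\]
The first group vanishes by the induction hypothesis, applied to
$e^{-1}(Z^2)\to Z^2$. It therefore suffices to find one $W$ on which $\xi$
vanishes.

Choose $W$ smooth and connected, say of dimension $d$, and put
$E_W=e^{-1}(W^2)$. The closure of $W$ is not excessive, so each irreducible
component of $E_W$ of dimension $>d$ has non-dense image in $W$ under one of
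the two legs. Removing the closures of these images from $W$, we may assume
$\dim E_W\le d$. Shrinking $W$ again, we may assume $Q|_{W^2}=\cG(d)[2d]$ as
in Lemma \ref{l.generic}. Since $K_{W^2/k}=\Lambda(2d)[4d]$, on $E_W$ we have
\[e^!\cG(d)[2d]\simeq e^*\cG\otimes K_{E_W/k}(-d)[-2d].\]
This complex lies in $D^{\ge0}$, because $K_{E_W/k}\in D^{\ge-2d}$. Thus
$\alpha|_{W^2}$ belongs to the group $H^{-n}(E_W,e^!\cG(d)[2d])=0$.
\end{proof}

\section{Sheaves for the $h$-topology}\label{s.2}
In Subsection \ref{s.21} we recall the points of the $h$-topology and
consider sheaves satisfying the valuative criterion of properness. In
Subsection \ref{s.22} we extend their generic sections over a modification of
the base, and explain how to descend cohomology classes from a modification
when the base is regular.

\subsection{Valuative sheaves}\label{s.21}
A finite family $(T_i\to T)$ in $\Sch_S$ is an \emph{$h$-covering} if, for
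every test ring $V$, every $S$-morphism $\Spec(V)\to T$ lifts to one of the
$T_i$. Finite Zariski coverings and proper surjections are $h$-coverings, and
$h$-coverings are v-covers in the sense of \cite{HS}. Each test ring defines
a point of the resulting topos, with stalk
\[\cF(V)=\colim_{\Spec(V)\to T}\cF(T).\]
For a finitary presheaf on coherent $S$-schemes, this is its value on
$\Spec(V)$. The next lemma is well known (see \cite{GK} for the Noetherian
case).

\begin{lemma}\label{l.points}
These points form a conservative family.
\end{lemma}

\begin{proof}
The topos is coherent, so it has enough points by Deligne's theorem
\cite[VI 9.0]{SGA4}. A point is given by a cofiltered system $(T_\lambda)$ in
$\Sch_S$ such that every covering of a $T_\lambda$ has a member through which
some transition map $T_\mu\to T_\lambda$ factors. Using Zariski coverings, we
may assume that the $T_\lambda$ are affine, with limit $\Spec(R)$. Now use
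the empty covering of $\emptyset$, the covering of $\{xy=0\}$ by the two
axes, the covering of $\mathbb{A}^2$ by the two charts of the blow-up of the
origin, and the coverings obtained by adjoining a root of a monic polynomial.
They show in turn that $R$ is nonzero, is a domain, is a valuation ring, and
has algebraically closed fraction field.
\end{proof}

\begin{definition}
An $h$-sheaf of sets $\cF$ on $\Sch_S$ is \emph{valuative} if
$\cF(V)\to\cF(K)$ is bijective for every test ring $V$. We then write
$\spe_V\colon\cF(K)\simeq\cF(V)\to\cF(\kappa)$.
\end{definition}

For an extension $k\subseteq k'$ of algebraically closed fields, the map
$\cF(k)\to\cF(k')$ is injective, since $k'$ is a filtered union of finitely
generated $k$-algebras, each of which has a $k$-point. Thus the equality of
two sections at a geometric point of $T$ depends only on the underlying point
of $T$.

\begin{lemma}\label{l.unique}
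Let $\cF$ be valuative and let $T\in\Sch_S$. Two sections of $\cF(T)$ that
agree at geometric points above the maximal points of $T$ are equal.
\end{lemma}

\begin{proof}
Every point of $T$ is the image of the closed point under some
$\Spec(V)\to T$ that sends the generic point to a maximal point. Applying
$\spe_V$, we see that the sections agree at all geometric points. As $\cF$ is
valuative, they have the same germs at all test rings. We conclude by Lemma
\ref{l.points}.
\end{proof}

\subsection{Modifications}\label{s.22}
Let $S$ be integral and Noetherian, with generic point $\eta$, and let
$\bar\eta=\Spec(K)$ be an algebraic closure. A \emph{modification} is a
proper birational morphism $\pi\colon S'\to S$ with $S'$ integral. Any two
modifications are dominated by a third.

\begin{prop}\label{p.extend}
Let $\cF$ be valuative and let $\sigma\in\cF(\bar\eta)$ be fixed by
$\mathrm{Aut}(\bar\eta/\eta)$. Then there are a modification $S'\to S$ and a
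section of $\cF(S')$ with value $\sigma$ at~$\bar\eta$. For given $S'$, this
section is unique.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{l.unique}. Consider the cofiltered system
of integral proper $S$-schemes $T$ equipped with a dominant $S$-morphism
$\bar\eta\to T$. By Lemma \ref{l.unique} and gluing, each $T$ has a largest
open subset $T^\circ$ over which $\sigma$ extends. The complements
$T\setminus T^\circ$ form a subsystem.

Let $(t_T)$ be a compatible family of points. Then
$V=\bigcup_T\mathcal{O}_{T,t_T}$ is a valuation ring of $K$, because for
$x\in K$ the closure of $x\colon\bar\eta\to\mathbb{P}^1_S$ belongs to the
system. Since $\sigma$ lifts to $\cF(V)$, it extends over a neighborhood of
$t_T$ for some $T$. Thus the limit of the spectral spaces
$T\setminus T^\circ$ is empty, and so one of them is empty. We fix such a
$T$, and denote the extension again by $\sigma$.

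By flattening \cite[I 5.2.2]{RG}, there is a modification $S'\to S$ such that
the strict transform $T'$ of $T$ is flat over $S'$. The morphism $T'\to S'$
is proper and surjective, hence an $h$-covering. By flatness, the maximal
points of $T'\times_{S'}T'$ lie in its generic fiber, which is finite over
$\eta$. The $\bar\eta$-points of $T$ are conjugate under
$\mathrm{Aut}(\bar\eta/\eta)$, so both pullbacks of $\sigma$ take the value
$\sigma$ at every $\bar\eta$-point of $T'\times_{S'}T'$. They are equal by
Lemma \ref{l.unique}, and $\sigma|_{T'}$ descends to $S'$.
\end{proof}

\begin{lemma}\label{l.retract}
Assume that $S$ is regular. For every modification $\pi\colon S'\to S$, there
is a unique morphism $t_\pi\colon\pi_*\Lambda\to\Lambda$ that is the identity
at $\eta$.
\end{lemma}

\begin{proof}
We have $\Hom(\pi_*\Lambda,\Lambda)=H^0(S',K_{S'/S})$. Let $S_0\subseteq S$
be a dense open subset over which $\pi$ is an isomorphism, and let
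$Z=S'\setminus S_0$. It suffices to show $K_{Z/S}\in D^{\ge2}$, for then
$H^0(S',K_{S'/S})\simeq H^0(S_0,\Lambda)=\Lambda$.

Locally, embed $S'$ as a closed subscheme of $\mathbb{A}^n_S$. Its generic
point has codimension $n$, so the points of $Z$ have codimension $\ge n+1$.
By Gabber's absolute purity theorem \cite{Fuj}, the local cohomology of
$\Lambda$ at a point of codimension $b$ of a regular scheme vanishes in
degrees $<2b$. The coniveau spectral sequence then gives
$i^!\Lambda\in D^{\ge2n+2}$ for $i\colon Z\to\mathbb{A}^n_S$. Hence
$K_{Z/S}=i^!\Lambda(n)[2n]\in D^{\ge2}$.
\end{proof}

By uniqueness, if $\pi'$ dominates $\pi$, then the composite of
$\pi_*\Lambda\to\pi'_*\Lambda$ and $t_{\pi'}$ is~$t_\pi$. In particular
$t_\pi$ is a retraction of $\Lambda\to\pi_*\Lambda$.

\section{The relative Lefschetz-Verdier formula}\label{s.3}
We construct the trace in Subsection \ref{s.31} and prove Theorem
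\ref{t.main} in Subsection \ref{s.32}. Subsection \ref{s.33} contains
applications, and Subsection \ref{s.34} the counterexamples.

Fix a correspondence $e\colon E\to X^2$ in $\Sch_S$ with fixed locus $F$, a
complex $L\in D_\cft(X)$, and a morphism
$w\colon\vecl{e}^*L\to\vecr{e}^!L$. Put $P=e_!\Lambda$. A quasi-compact open
subset $U\subseteq X$ is \emph{admissible} if it contains $\Exc(e)$ and
$L|_U$ is locally acyclic.

\subsection{Characters and traces}\label{s.31}

\begin{construction}\label{c.Ch}
Let $U$ be admissible, and let $P^\circ\to P$ be the extension by zero of
$P|_{U^2}$. Represent $w$ by a point of $\Cor_P(S)$, that is, by a global
section of $\Cor_P$. Let $\cN$ and $\cN^\circ$ be the fibers of
$\Nuc_P\to\Cor_P$ and $\Nuc_{P^\circ}\to\Cor_{P^\circ}$ over this section and
its image. By Lemma \ref{l.nuc}, $\cN^\circ(T)$ is contractible for every
$T$. Put
\[\cP=\Pres_P\times_{\Pres_{P^\circ}}\cN^\circ.\]
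Thus $\cP$ classifies presentations that are identified over $U$ with the
canonical presentation of $w$. We have morphisms of finitary presheaves
\begin{equation}\label{e.NP}
\cN\to\cP\to\BM_P.
\end{equation}
The \emph{sheaf of characters} $\Ch$ is the $h$-sheaf on $\Sch_S$ associated
to $\pi_0\cP$. Another representative of $w$ gives an equivalent diagram
\eqref{e.NP} over $\BM_P$, so the choice does not affect what follows.
\end{construction}

\begin{prop}\label{p.Ch}
The sheaf $\Ch$ is valuative, and $\cP(V)\simeq\Ch(V)$ for every test
ring~$V$. On $\Sch_S$, every morphism from $\cP$ to a truncated $h$-sheaf of
spaces factors through $\Ch$, uniquely up to contractible choice. This
applies to $\cP\to\BM_P$.
\end{prop}

\begin{proof}
The cone $P''$ of $P^\circ\to P$ is $e''_!\Lambda$, where $e''$ is the
restriction of $e$ to the complement of $e^{-1}(U^2)$. Suppose that $W$ is
excessive for $e''_k$, with $\Gamma$ as in the definition. Then $W$ is
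excessive for $e_k$, so its generic point lies in $U_k$. The generic point of
$\Gamma$ then lies in $e^{-1}(U^2)_k$, a contradiction. Thus $\Pres_{P''}(k)$
is discrete by Theorem \ref{t.disc}.

This space is the fiber over $0$ of the map of infinite loop spaces
$\Pres_P(k)\to\Pres_{P^\circ}(k)$. Hence all fibers of that map are discrete,
and in particular $\cP(k)$ is discrete. Proposition \ref{p.val}, applied to
$P$ and $P^\circ$, gives $\cP(V)\simeq\cP(K)$. As $\Ch(V)=\pi_0\cP(V)$, this
proves the first sentence.

By Lemma \ref{l.points}, the morphism $\cP\to\Ch$ therefore becomes
$\infty$-connective after sheafification. Truncated sheaves are local with
respect to such morphisms \cite[Section 6.5.2]{HTT}. Finally, $\BM_P$ is a
sheaf by v-descent for \'etale complexes \cite[Theorem 1.4]{HS}. It is
$b$-truncated for any $b\ge0$ with $\tau P\in D^{\le b}$.
\end{proof}

We obtain maps, natural in $T\in\Sch_S$,
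\[\cl\colon\Ch(T)\to\pi_0\BM_P(T)=H^0(F_T,K_{F_T/T}).\]
Let $T$ be an object of $\Sch_S$ or the spectrum of a test ring, and assume
that $L_T$ is locally acyclic over $T$. Then $\cN(T)$ is contractible by
Lemma \ref{l.nuc}. Its image is an element $\ch(w_T)\in\Ch(T)$, the
\emph{character} of $w_T$, and is compatible with base change. For
$T\in\Sch_S$, the class $\cl(\ch(w_T))$ is the trace of Lu and Zheng. By
Theorem \ref{t.known} (b), $\ch(w_k)$ is defined at every geometric point.

\begin{definition}\label{d.num}
We say that $w$ is \emph{numerically locally acyclic} relative to $U$ if
$\spe_V(\ch(w_K))=\ch(w_\kappa)$ for every test ring $V$.
\end{definition}

This holds if $L$ is locally acyclic, since $\ch(w_V)$ then restricts to both
characters. Corollary \ref{c.cc} (b) gives a weaker sufficient condition in
terms of nearby cycles.

\begin{prop}\label{p.num}
The morphism $w$ is numerically locally acyclic relative to $U$ if and only
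if some section of $\Ch(S)$ takes the value $\ch(w_k)$ at every geometric
point. This section is unique, and we denote it by $\ch(w)$.
\end{prop}

\begin{proof}
The ``if'' part is clear, and uniqueness follows from Lemma \ref{l.unique}.
For the converse, let $\cF(T)\subseteq\Ch(T)$ consist of the sections with
the prescribed value at every geometric point of $T$. This is a subsheaf with
at most one section over each $T$. By Lemma \ref{l.points}, it suffices to
show that its stalks are nonempty.

Let $V$ be a test ring and let $\sigma\in\Ch(V)$ be the lift of $\ch(w_K)$.
By the hypothesis, applied to the localizations of $V$, the element $\sigma$
has the prescribed value at every point of $\Spec(V)$. Write
$\Spec(V)=\lim T_\lambda$ with $T_\lambda\in\Sch_S$ affine, and extend
$\sigma$ to some~$T_\lambda$. Let $\Sigma\subseteq T_\lambda$ be the set of
points at which it has the prescribed value.

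The set $\Sigma$ is a union of constructible subsets. Indeed, let
$\Spec(k)\to T_\lambda$ have image in $\Sigma$. As $\cN$ is finitary, this
morphism factors through some $T'\to T_\lambda$ in $\Sch_S$ such that
$\sigma|_{T'}$ comes from $\cN(T')$. Since $\cN$ is contractible at geometric
points, the image of $T'$ is contained in $\Sigma$, and this image is
constructible.

Now $\Sigma$ contains the image of $\Spec(V)$. By compactness of the
constructible topology, it contains the image of some $T_\mu$. Thus
$\sigma|_{T_\mu}\in\cF(T_\mu)$.
\end{proof}

\begin{construction}[trace and pairing]\label{c.trace}
Let $U$ be admissible. We define $\tr(w)\in H^0(F,K_{F/S})$ in two cases.
\begin{enumerate}
\item Assume that $S$ is Noetherian and regular. Treating its connected
    components separately, we may assume $S$ integral. The element
    $\ch(w_{\bar\eta})$ is fixed by $\mathrm{Aut}(\bar\eta/\eta)$, by
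    compatibility with base change. By Proposition \ref{p.extend}, it
    extends to $\sigma\in\Ch(S')$ for a modification $\pi\colon S'\to S$. We
    view $\cl(\sigma)$ as a morphism $\tau P\to\pi_*\Lambda$ and put
    $\tr(w)=t_\pi\circ\cl(\sigma)$. This does not depend on $\pi$, by the
    uniqueness of $\sigma$ and the compatibility of the $t_\pi$.
\item Assume that $w$ is numerically locally acyclic relative to $U$. We put
    $\tr(w)=\cl(\ch(w))$.
\end{enumerate}
If both cases apply, the definitions agree, since we may take $\pi=\id$. If
$L$ is locally acyclic, we recover the trace of Lu and Zheng. Following them,
we put $\langle u,v\rangle=\tr(v\circ u)$ for $u$ and $v$ as in Theorem
\ref{t.main}.
\end{construction}

\begin{prop}\label{p.prop}
In both cases, the restriction of $\tr(w)$ to $F\times_XU$ is the trace of Lu
and Zheng of the restriction of $w$ to $e^{-1}(U^2)$. In case (b), the
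hypothesis and the class $\tr(w)$ are compatible with every base change
$S_1\to S$ of coherent schemes.
\end{prop}

\begin{proof}
The composite $\cP\to\BM_P\to\BM_{P^\circ}$ factors through the contractible
presheaf $\cN^\circ$. By the uniqueness in Proposition \ref{p.Ch}, so does
$\Ch\to\BM_{P^\circ}$. The first assertion now follows from Lemma
\ref{l.nuc} and, in case (a), from the fact that $t_\pi$ is a retraction.

For the second, $U_{S_1}$ is admissible, because the excess locus of
$e_{S_1}$ maps into $\Exc(e)$. Let $\Ch_1$ be the sheaf of characters over
$S_1$. Base change preserves $h$-coverings, so the maps
$\cP(T)\to\cP(T_{S_1})$ induce maps $\Ch(T)\to\Ch_1(T_{S_1})$. These preserve
values at geometric points, hence carry $\ch(w)$ to $\ch(w_{S_1})$. They
commute with $\cl$ by Proposition \ref{p.Ch}, applied to the truncated sheaf
$T\mapsto\BM_P(T_{S_1})$.
\end{proof}

In case (a), the trace cannot commute with all base changes. For $X=E=S$ and
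$w=\id$, it is the generic rank of $L$.

\subsection{Pushforward of traces}\label{s.32}

\begin{theorem}\label{t.lv}
Let $f\colon X\to X'$, $e'$, and the proper morphism $r\colon E\to E'$ be as
in Remark \ref{r.push}, and put $w'=(f,r,f)_!w$. Let $U$ be admissible for
$(e,L)$ and $U'$ for $(e',f_!L)$, with $f^{-1}(U')\subseteq U$. If $w$ is
numerically locally acyclic relative to $U$, then so is $w'$ relative
to~$U'$. In this case, and also if $S$ is Noetherian and regular,
\[s_*\tr(w)=\tr(w').\]
\end{theorem}

\begin{proof}
We mark by a prime the objects attached to $(e',f_!L,w',U')$. Since
$f^{-1}(U')\subseteq U$, the morphism $f^2_!P^\circ\to f^2_!P$ is an
isomorphism over $U'^2$. As $P'^\circ$ vanishes outside $U'^2$, the morphism
$\theta$ extends uniquely to a commutative square
\[\xymatrix{P'^\circ\ar[r]\ar[d] & f^2_!P^\circ\ar[d]\\
P'\ar[r]^-{\theta} & f^2_!P.}\]
Apply Construction \ref{c.push} to both rows. By Remark \ref{r.push}, we may
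represent $w'$ by the image of the point representing $w$. Taking fibers and
fiber products, we obtain a commutative diagram
\[\xymatrix{\cN\ar[r]\ar[d] & \cP\ar[r]\ar[d] & \BM_P\ar[d]^{s_*}\\
\cN'\ar[r] & \cP'\ar[r] & \BM_{P'}.}\]
Let $\phi\colon\Ch\to\Ch'$ be induced by the middle arrow. The left square
gives $\phi(\ch(w_k))=\ch(w'_k)$ at every geometric point. The right square
and the uniqueness in Proposition \ref{p.Ch} give
$\cl\circ\phi=s_*\circ\cl$.

Suppose that $w$ is numerically locally acyclic. Then $\phi(\ch(w))$
satisfies the condition of Proposition \ref{p.num} for $w'$. Hence $w'$ is
numerically locally acyclic, and
\[\tr(w')=\cl(\phi(\ch(w)))=s_*\cl(\ch(w))=s_*\tr(w).\]

Suppose that $S$ is regular and connected, and let $\sigma\in\Ch(S')$ extend
$\ch(w_{\bar\eta})$. Then $\phi(\sigma)$ extends $\ch(w'_{\bar\eta})$, so
that $\tr(w')=t_\pi\circ s_*\cl(\sigma)$. The map $s_*$ is precomposition
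with $\tau P'\to\tau P$, and therefore commutes with postcomposition
by~$t_\pi$. Thus $\tr(w')=s_*\tr(w)$.
\end{proof}

\begin{cor}\label{c.indep}
The class $\tr(w)$ does not depend on the admissible subset used to define
it.
\end{cor}

\begin{proof}
The intersection of two admissible subsets is admissible. Compare each of
them with the intersection by Theorem \ref{t.lv}, for $f=\id$ and $r=\id$.
\end{proof}

In particular, over a regular base we may take for $U$ the largest open
subset on which $L$ is locally acyclic. By generic local acyclicity
\cite[Th.\ finitude, 2.13]{SGA4d}, it contains the preimage of a dense open
subset of $S$.

\begin{proof}[Proof of Theorem \ref{t.main}]
Here $E=C\times_YD$ and $E'=C'\times_{Y'}D'$, and the fixed loci are $F$
and~$F'$. The morphism $r\colon E\to E'$ factors as
\[C\times_YD\to C\times_{Y'}D'\to C'\times_{Y'}D',\]
a base change of $D\to D'\times_{Y'}Y$ followed by a base change of $p$.
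Hence $r$ is proper. Pushforward is compatible with composition of
cohomological correspondences \cite[Construction 2.10]{LZ}, so
$(f,r,f)_!(v\circ u)=(g,q,f)_!v\circ(f,p,g)_!u$. We conclude by Theorem
\ref{t.lv} applied to $w=v\circ u$.
\end{proof}

\begin{remark}
Regularity was used only to construct $t_\pi$. Over any integral Noetherian
base, the proof gives the identity $s_*\cl(\sigma)=\cl(\phi(\sigma))$ between
canonical classes on a modification of $S$. No extension of the function
field is required.
\end{remark}

\subsection{Characteristic classes and transfers}\label{s.33}
Assume $\Exc(e)=\emptyset$ and take $U=\emptyset$. Then $\cP=\Pres_P$. Thus
$\Ch$ is a sheaf of abelian groups that does not depend on $(L,w)$, and $\cl$
is additive. For $e=\Delta$ we write $\cc_{X/S}(L)=\tr(\id_L)$. Let $K_0(X)$
denote the Grothendieck group of $D_\cft(X)$.

\begin{lemma}\label{l.add}
For $e=\Delta$, the map $L\mapsto\ch(\id_L)$ induces a homomorphism
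$K_0(X_k)\to\Ch(k)$.
\end{lemma}

\begin{proof}
We use the filtered argument of \cite[III 4.13]{SGA5}, and write $D$ for
$D_{X_k/k}$. A triangle $L_1\to L\to L_0$ makes $L$ a filtered object with
$\gr^iL=L_i$. The map $DL\boxtimes L\to\cHom(p_1^*L,p_2^!L)$ is a filtered
isomorphism, as one sees on graded pieces by \cite[Proposition 2.5]{LZ}.
Since $\id_L$ is filtered, it defines
$\alpha\colon P_k\to Q=\Fil^0(DL\boxtimes L)$. The kernel $Q$ is split. The
evaluation $\tau(DL\boxtimes L)\to\Lambda$ is filtered, with $\Lambda$ placed
in $\gr^0$. We thus obtain a presentation $(Q,\alpha,\Fil^0\ev)$. It maps to
the canonical presentation of $\id_L$ via $Q\to DL\boxtimes L$. It also maps
to the direct sum of the canonical presentations of $\id_{L_0}$ and
$\id_{L_1}$, via $Q\to\gr^0(DL\boxtimes L)=\bigoplus_iDL_i\boxtimes L_i$.
This direct sum represents the sum in $\pi_0\Pres_P(k)$.
\end{proof}

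For a test ring $V$ and $j\colon X_K\to X_V$, let
$\Psi_VL=(j_*L_K)|_{X_\kappa}$ denote the nearby cycles.

\begin{cor}\label{c.cc}
Let $X\in\Sch_S$.
\begin{enumerate}
\item If $S$ is Noetherian and regular, the characteristic class of locally
    acyclic complexes extends to a homomorphism
    $\cc_{X/S}\colon K_0(X)\to H^0(X,K_{X/S})$ that commutes with proper
    pushforward.
\item For any $S$, the class $\cc_{X/S}(L)$ is defined whenever
    $[\Psi_VL]=[L_\kappa]$ in $K_0(X_\kappa)$ for all test rings $V$. For
    such $L$, it commutes with proper pushforward and with base change.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma \ref{l.add} at the geometric generic points and
from Theorem \ref{t.lv}. For (b), the complex $j_*L_K$ is locally acyclic by
Theorem \ref{t.known} (c). The character of its identity lies in $\Ch(V)$ and
shows that $\spe_V(\ch(\id_{L_K}))=\ch(\id_{\Psi_VL})$. By Lemma \ref{l.add},
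$\id_L$ is numerically locally acyclic. We conclude by Theorem \ref{t.lv} and
Proposition \ref{p.prop}.
\end{proof}

The next statement is an analogue, for families that need not be fibrations,
of Dold's fixed point transfer \cite{Dold}.

\begin{cor}\label{c.transfer}
Let $S$ be Noetherian, regular, and connected. Assume that $X$ and $E$ are
proper over $S$ and that $\Exc(e)=\emptyset$. Let $\lambda\in\Lambda$ be the
trace of $w$ on $R\Gamma(X_{\bar\eta},L)$, and let $b\colon F\to S$ be the
projection. Then multiplication by $\lambda$ on $\Lambda_S$ factors through
$\Lambda_S\to b_*\Lambda$. In particular, $\lambda$ kills the kernel of
$H^*(S,\cG)\to H^*(F,b^*\cG)$ for every sheaf of $\Lambda$-modules $\cG$
on~$S$.
\end{cor}

\begin{proof}
The composite $\Lambda\to b_*\Lambda\xrightarrow{\tr(w)}\Lambda$ is
multiplication by a constant, which can be computed at $\bar\eta$. It equals
$\lambda$ by the classical formula \cite[III 4.7]{SGA5}. The last assertion
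follows by tensoring with $\cG$ and using the projection formula.
\end{proof}

\subsection{Counterexamples}\label{s.34}
In the examples, $\Lambda\neq0$ and we work over an algebraically closed
field $k$, omitting Tate twists. They are stated for traces. To put them in
the form of Theorem \ref{t.main}, take for $d$, $d'$, and $v$ the identities.

\begin{example}[the hypothesis on $f_!L$]\label{x.target}
Let $S=X'=\mathbb{P}^1$, let $f$ be the inclusion of $X=\mathbb{A}^1$, and
let $L=\Lambda$, which is locally acyclic. Let $r$ be the inclusion of
$E=\{0\}\times\mathbb{P}^1$ in $E'=S\times\mathbb{P}^1$, all legs being given
by the first projection. Then $F=E$ and $F'=E'$. A cohomological
correspondence $w$ is an element of $H^0(E,K_{E/S})=\Lambda$, and
\[s_*\tr(w)=w\cdot[E]\in H^2(\mathbb{P}^1\times\mathbb{P}^1,\Lambda).\]
This is nonzero for $w=1$. On the other hand, by adjunction $w'$ is
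determined by its restriction over $\mathbb{A}^1$, which is
$w\cdot[E]=0$ in $H^2(\mathbb{A}^1\times\mathbb{P}^1,\Lambda)$. Thus $w=0$
and $w=1$ have the same pushforward but different classes $s_*\tr(w)$. No
definition of $\tr(w')$ can make the formula true for both.
\end{example}

\begin{example}[the hypothesis on $L$]\label{x.source}
Let $E_0\to X_0^2$ be any correspondence of smooth connected $k$-varieties
with $n=\dim E_0-\dim X_0>0$. Assume that it is transversal to the diagonal
and that its fixed locus $F_0$ is nonempty. Let $e$ be its base change to
$S=\mathbb{A}^{2n}$, put $S_0=\mathbb{G}_m^{2n}$, and let $L$ be the
extension by zero of $\Lambda_{X_0\times S_0}$. Then
\[\Hom(\vecl{e}^*L,\vecr{e}^!L)=H^{2n}(E_0\times S_0,\Lambda).\]
By transversality, the trace over $S_0$ is the restriction to
$H^{2n}(F_0\times S_0,\Lambda)$. Let $w$ be the pullback of a generator of
$H^{2n}(S_0,\Lambda)\simeq\Lambda$. For $x\in F_0(k)$, the class
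$\tr(w_{S_0})$ is nonzero on $\{x\}\times S_0$, whereas
$H^{2n}(\{x\}\times S,\Lambda)=0$. Hence $\tr(w_{S_0})$ does not extend to
$H^0(F,K_{F/S})=H^{2n}(F_0\times S,\Lambda)$.
\end{example}

\begin{example}[the inclusion $f^{-1}(U')\subseteq U$]\label{x.incl}
Let $S=X'=\mathbb{A}^1$. Let $X$ be obtained by attaching a projective line
to $S$ at the origin $x$, and let $f$ contract this line. Put
$E=E'=X\setminus S$, both legs of $e$ being the inclusion. Then
$U=\emptyset$ is admissible. The group $H^2_x(X,\Lambda)\simeq\Lambda^2$ has
as a basis the classes of $x$ on the two branches. Let $L$ be the cone of the
morphism $\gamma\colon\Lambda_x[-2]\to\Lambda_X$ given by $(1,-1)$, and let
$w$ be the identity of $L|_E=\Lambda_E$.

We have $f_*\Lambda_X=\Lambda_S\oplus f_!\Lambda_E$ with
$f_!\Lambda_E\simeq\Lambda_x[-2]$. In this decomposition
$f_*\gamma=(\delta,-1)$, where $\delta\neq0$ is the Gysin map of $x$ in $S$.
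Thus $f_*L\simeq\Lambda_S$, so that $U'=S$ is admissible. Under this
isomorphism $w'$ is the map $f_!\Lambda_E\to f_*L\simeq\Lambda_S$, which is
$\delta$. Hence $\tr(w')=\delta\neq0$. But $\tr(w)=0$, since the generic
fiber of $E$ is empty.
\end{example}

\begin{prop}\label{p.base}
For $S$ integral and Noetherian, the following are equivalent:
\begin{enumerate}
\item For every $(e,L,w)$ with $\Exc(e)=\emptyset$, the class $\tr(w_\eta)$
    extends to an element of $H^0(F,K_{F/S})$.
\item For every modification $\pi\colon S'\to S$, the morphism
    $\Lambda\to\pi_*\Lambda$ has a retraction.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (b), and repeat Construction \ref{c.trace} (a) with any retraction in
place of~$t_\pi$. Over some dense open subset $S_0\subseteq S$, the morphism
$\pi$ is an isomorphism and $L$ is locally acyclic. There
$\sigma=\ch(w_{S_0})$ by Lemma \ref{l.unique}, so the resulting class extends
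$\tr(w_{S_0})$.

Conversely, apply (a) to $X=E=S'$, $L=\Lambda$, and $w=\id$. We obtain a
morphism $\pi_*\Lambda\to\Lambda$ that is the identity at $\eta$. It is a
retraction, because $S$ is connected.
\end{proof}

These conditions hold for regular $S$ by Lemma \ref{l.retract}. They fail for
an irreducible nodal curve. Indeed, for the normalization $\pi$, the cokernel
of $\Lambda\to\pi_*\Lambda$ is a nonzero skyscraper sheaf, while
$\pi_*\Lambda$ has no nonzero section with finite support.

\end{document}
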